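\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\newcommand{\Lb}{\underline L}
\newcommand{\e}{\mathbf e}
\newcommand{\eb}{\bar{\mathbf e}}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\m}{\mathfrak m}
\newcommand{\V}{\mathbb V}
\newcommand{\go}{\mathring\gamma}
\newcommand{\dAo}{d\mathring A}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Time flat surfaces and the Bondi mass]{Time flat surfaces and lower bounds for the Bondi mass}
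\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bray and Jauregui introduced time flat surfaces in the hope that their Hawking mass would bound the total mass of a spacetime from below. We prove such a bound, with no flow and no smallness assumption. Under the dominant energy condition, a time flat sphere of nonnegative Hawking mass on an asymptotically flat null hypersurface has Hawking mass at most the Bondi mass. For positive mass, equality characterizes the symmetry spheres of a Schwarzschild light cone. The inequality follows from a bound for a new spectral quasi-local mass, which applies to spheres that need not be time flat and which converges to the Bondi mass on large spheres.
\end{abstract}

\maketitle

\section{Introduction}

One would like the mass measured on a closed surface $\Sigma$ to be a lower bound for the total mass of the surrounding spacetime $N$. The model result concerns the Hawking mass
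\[
m_H(\Sigma)=\sqrt{\frac{|\Sigma|}{16\pi}}\left(1-\frac1{16\pi}\int_\Sigma\langle\vec H,\vec H\rangle\,dA\right).
\]
Huisken and Ilmanen \cite{HI} proved that in a time-symmetric, asymptotically flat slice of nonnegative scalar curvature, the ADM mass is at least the Hawking mass of any connected, outer-minimizing boundary.

Away from time symmetry the surface must be restricted, since even the Minkowski spacetime contains nearly round spheres with $m_H>0$. Bray and Jauregui \cite{BJ} proposed the following restriction.

\begin{definition}
A spacelike surface $\Sigma$ with spacelike mean curvature vector $\vec H$ is \emph{time flat} if $\dv_\Sigma\alpha_H=0$. Here $\alpha_H$ is the connection 1-form of the normal bundle in the frame determined by $-\vec H/|\vec H|$.
\end{definition}

Building on \cite{MMS,BHMS}, they showed that $m_H$ is nondecreasing along spacelike, uniformly area expanding flows of connected time flat surfaces. If such a flow existed for all time and behaved well at infinity, the Hawking mass of its initial surface would bound the total mass from below \cite{BJ,BJM}. We know of no general theory for either step.

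More is known for trapped surfaces. Penrose's inequality was first posed on a null hypersurface \cite{Pe}, where it has been proved near the Schwarzschild spacetime \cite{Al} and in the presence of special foliations \cite{MS2,Ro}. Recently the inequality was proved for general asymptotically flat initial data \cite{O1} and for a class of hyperboloidal data \cite{O2}. These two theorems do not apply to time flat surfaces, which are untrapped.

Our main result is the bound that the time flat flow was designed to give, with the total mass measured at null infinity.

\begin{theorem}\label{thm_main}
Let $N$ obey the dominant energy condition. Let $\Sigma\subset N$ be a time flat sphere with $m_H(\Sigma)\ge0$ whose outgoing null hypersurface $\Omega$ is asymptotically flat. Then the Bondi energy-momentum of $\Omega$ is future causal or zero, and the Bondi mass satisfies
\[
m_H(\Sigma)\le m_B .
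\]
If $m_H(\Sigma)=m_B>0$, then $\Sigma$ is round, $|\vec H|$ is constant, $\alpha_H=0$, and the data induced on $\Omega$ are those of the outgoing light cone of a symmetry sphere in the Schwarzschild spacetime of mass $m_B$.
\end{theorem}

Section \ref{sec_setup} gives the definitions. The hypothesis on $\Omega$ is the usual one for the null Penrose inequality, and it takes the place of the outer-minimizing condition. The past outgoing null hypersurface may be used instead of the future one. No symmetry, smallness or special foliation is assumed. The time flat condition cannot be dropped (Example \ref{ex_cone}).

Theorem \ref{thm_main} comes from an inequality for more general spheres. In section \ref{sec_spectral} we attach two eigenvalues $W_1\ge W_2\ge0$ to every sphere with positive outward null expansion. They depend only on its metric, mean curvature vector and normal connection. When $W_1\le1$, the \emph{spectral mass} is
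\begin{equation}\label{eqn_mass}
m_*(\Sigma)=\sqrt{\frac{|\Sigma|}{16\pi}}\,\sqrt{(1-W_1)(1-W_2)} .
\end{equation}

\begin{theorem}\label{thm_spectral}
Let $N$ obey the dominant energy condition, and let $\Sigma$ be a cut of an asymptotically flat null hypersurface with Bondi energy-momentum $P$.
\begin{enumerate}
\item If $W_1\le1$, then $P$ is future causal or zero, and $m_*(\Sigma)\le m_B$.
\item If $\Sigma$ is time flat and $m_H(\Sigma)\ge0$, then $W_1\le1$ and $m_H(\Sigma)\le m_*(\Sigma)$.
\item If $P$ is future timelike, then $m_*(\Sigma_r)\to m_B$ along the asymptotically round cuts $\Sigma_r$.
\end{enumerate}
\end{theorem}

In the timelike case, then, the Bondi mass is the supremum of the spectral masses of the cuts.

Here is the idea of the proof. Multiply the inward null expansion of $\Sigma$ by a constant $s$, and propagate the change along $\Omega$ with the matter held fixed. The constraint equation involved is linear, so $P$ is an affine function of $s$. At $s=0$ the surface is marginally trapped, and the Penrose inequality bounds the mass below by $\sqrt{|\Sigma|/16\pi}$. A spinor argument shows that $P$ is still causal at $s=1/W_1$. Interpolating to $s=1$ gives $m_B\ge(1-W_1)\sqrt{|\Sigma|/16\pi}$. The time flat condition enters because a divergence-free connection form can be removed from the spinor equation by a change of phase. After that, B\"ar's eigenvalue estimate \cite{Ba} gives $W_1\le\frac1{16\pi}\int|\vec H|^2$.

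\begin{remark}
The endpoint $s=0$ rests on the preprint \cite{O1}, which we use only through Theorem \ref{thm_penrose}. Transferring it to a null hypersurface (section \ref{sec_shell}) is a characteristic gluing problem in the sense of Aretakis, Czimek and Rodnianski \cite{ACR,CR}. A hyperboloidal counterpart is in \cite{O2}. The propagation of spinors along $\Omega$ is due to Ludvigsen and Vickers \cite{LV}, and the quadratic form we use underlies the work of Dougan and Mason \cite{DM}. For Riemannian boundaries, B\"ar's estimate was used by Herzlich \cite{He}, and the Dirac operator of the metric $H^2\gamma$ by Hijazi and Montiel \cite{HM}. A similar change of phase occurs in Weierstrass representations of surfaces in four dimensions \cite{KL}.
\end{remark}

\paragraph{\emph{Outline}}
Section \ref{sec_setup} fixes notation. Section \ref{sec_spectral} defines the spectral mass and compares it with the Hawking mass. Sections \ref{sec_variation} and \ref{sec_shell} treat the two ends of the interpolation, and section \ref{sec_proofs} proves the theorems. Section \ref{sec_discussion} returns to flows and states what remains open. Some computations are collected in an appendix.

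\section{Setup}\label{sec_setup}

The spacetime $(N,\langle\cdot,\cdot\rangle)$ is smooth, time-oriented and four-dimensional, with Einstein tensor $G$. The dominant energy condition says that $G(X,Y)\ge0$ for future causal $X,Y$.

\vspace{2mm}
\paragraph{\emph{Null normals}}
Let $\Sigma$ be a spacelike sphere with metric $\gamma$ and Gauss curvature $K$. Choose future null normals $L$ (outward) and $\Lb$ (inward) with $\langle L,\Lb\rangle=-2$, and set
\[
\chi(X,Y)=\langle\nabla_XL,Y\rangle,\quad \theta_+=\tr\chi,\quad \theta_-=-\dv_\Sigma\Lb,\quad \alpha(X)=\tfrac12\langle\nabla_XL,\Lb\rangle .
\]
Then $\langle\vec H,\vec H\rangle=\theta_+\theta_-$. Rescaling $L$ by $e^{f}$ changes $\theta_\pm$ to $e^{\pm f}\theta_\pm$ and $\alpha$ to $\alpha-df$. If $\theta_+>0$, the sphere is time flat exactly when $L$ can be scaled so that
\begin{equation}\label{eqn_tf}
\theta_+=\theta_-=|\vec H|>0,\qquad \dv\alpha=0 .
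\end{equation}

\vspace{2mm}
\paragraph{\emph{Null hypersurfaces}}
Let $\Omega=[t_0,\infty)\times S^2$ be the null hypersurface generated by the outgoing null geodesics from $\Sigma$. It is foliated by cuts $\Sigma_t$, with $\Sigma_{t_0}=\Sigma$. The generators are labelled by points $x$ of the unit sphere $(S^2,\go)$. Take $L=\partial_t$ and write $\nabla_LL=\kappa L$. We call
\[
\D=(\gamma,\kappa,\alpha,\theta_-)
\]
the \emph{data} on $\Omega$. They determine $\chi=\frac12\partial_t\gamma$ and its trace-free part $\mathring\chi$.

Put $G_+=G(L,L)$, $G_-=G(L,\Lb)$ and $G_0=G(L,\cdot)|_{T\Sigma_t}$. The null structure equations (see \cite{GJ,MS}) are
\begin{align}
G_+&=-\partial_t\theta_++\kappa\theta_+-\tfrac12\theta_+^2-|\mathring\chi|^2,\label{eqn_G+}\\
G_0&=-\partial_t\alpha-\theta_+\alpha-d\kappa+\dv\chi-d\theta_+,\label{eqn_G0}\\
G_-&=-\partial_t\theta_--(\kappa+\theta_+)\theta_-+2K+2\dv\alpha-2|\alpha|^2.\label{eqn_G-}
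\end{align}
These formulas define $\G(\D)=(G_+,G_0,G_-)$ for abstract data as well. We call the triple, or the data, \emph{dominant} if
\[
G_\pm\ge0,\qquad |G_0|^2\le G_+G_-,
\]
and \emph{strictly dominant} if these inequalities are strict. This means that $G(L,Z)\ge0$, respectively $G(L,Z)>0$, for all future causal $Z\ne0$. The dominant energy condition implies dominance.

\begin{definition}\label{def_af}
$\Omega$ is \emph{asymptotically flat} if the foliation can be chosen so that, for large $t=r$, we have $\kappa=0$ and
\[
\gamma=r^2\go+rC+o(r),\qquad \alpha=-\frac{\dv C}{2r}+o(r^{-1}),\qquad \theta_-=\frac2r-\frac{4\m}{r^2}+o(r^{-2}).
\]
Here $\m$ is a smooth function and $C$ a smooth trace-free symmetric tensor on $(S^2,\go)$. The remainders keep their order under two derivatives with respect to $r\partial_r$ and the connection of $\go$. The \emph{Bondi energy-momentum} is
\[
P=\mathbf p[\m],\qquad\text{where}\quad \mathbf p[F]=\frac1{4\pi}\int_{S^2}F\,(1,x)\,\dAo\in\mathbb R^{3,1}.
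\]
When $P$ is causal, the \emph{Bondi mass} is its Lorentz length, $m_B=|P|$.
\end{definition}

These are the standard expansions in a round affine foliation, with the origin of $r$ chosen so that $\tr C=0$ (compare \cite{MS}). The leading coefficient of $\alpha$ is forced by \eqref{eqn_G0} and dominance, and $P^0=\lim m_H(\Sigma_r)$.

Let $\lambda=\exp(-\int_t^\infty\kappa\,dt)$, so that $L/\lambda$ is geodesic. For dominant data, \eqref{eqn_G+} shows that $\theta_+/\lambda$ is nonincreasing. It is positive for large $t$, so $\theta_+>0$ on all of $\Omega$. We shall also use the four-vector
\begin{equation}\label{eqn_b}
b=\frac1{16\pi}\int_\Sigma\lambda\,\theta_-\,(1,x)\,dA .
\end{equation}

\vspace{2mm}
\paragraph{\emph{The Penrose inequality}}
We use the following case of the results of \cite{O1}.

\begin{theorem}[\cite{O1}]\label{thm_penrose}
Let $(M^3,g,k)$ be a smooth, connected, orientable initial data set, complete with its nonempty compact boundary included. Assume that outside a compact set $M$ is a single coordinate end, on which $g-\delta=O_2(r^{-a})$ and $k=O_1(r^{-1-a})$ for some $a>\frac12$. Assume that the energy and momentum densities are integrable and satisfy $\mu\ge|J|$, and that the ADM limits are finite. Assume that $H+\tr_{\partial M}k\le0$ for the normal pointing into $M$. Then the ADM energy-momentum is future timelike, and
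\[
m_{ADM}\ge\sqrt{A_{\min}/16\pi}.
\]
Here $A_{\min}$ is the infimum of the areas of smooth surfaces enclosing $\partial M$, counting any part that lies in $\partial M$.
\end{theorem}

\section{The spectral mass}\label{sec_spectral}

In this section $\Sigma$ is any spacelike sphere with $\theta_+>0$.

\vspace{2mm}
\paragraph{\emph{Two first-order operators}}
Orient $\Sigma$, and let $S$ be the Hermitian line bundle of degree one whose square is $T\Sigma$. Given an oriented orthonormal frame, put $\e=e_1+ie_2$ and $w=\langle\nabla e_1,e_2\rangle$. A section $\xi$ of $S$ is locally a complex function, with $\nabla\xi=d\xi+\frac i2w\xi$. Define
\[
D\xi=\nabla_{\eb}\xi+\tfrac12\alpha(\eb)\xi,\qquad T\xi=\nabla_{\e}\xi+\tfrac12\alpha(\e)\xi .
\]
When $\alpha=0$, $D$ is one half of the Dirac operator, and the kernel of $T$ consists of the holomorphic sections. In the appendix we check that
\begin{equation}\label{eqn_weitz}
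\int_\Sigma\left(|D\xi-\alpha(\eb)\xi|^2-|T\xi|^2\right)dA=\int_\Sigma(K+\dv\alpha)|\xi|^2dA .
\end{equation}

\vspace{2mm}
\paragraph{\emph{The variational problem}}
Consider the Hermitian forms
\[
A(\xi)=\int_\Sigma\frac{4|D\xi|^2}{\theta_+}\,dA,\qquad B(\xi)=\int_\Sigma\theta_-|\xi|^2\,dA .
\]
Both are unchanged if $L$ is multiplied by $e^f$ and $\xi$ by $e^{f/2}$. The operator $D$ is elliptic. It is also injective, because the conjugate of an element of its kernel is a holomorphic section of a line bundle of degree $-1$. So $A^{1/2}$ is equivalent to the $H^1$ norm, and $B$ is compact relative to $A$. We define
\[
W_j=\sup_{\dim E=j}\ \min_{0\ne\xi\in E}\frac{B(\xi)}{A(\xi)},
\]
where $E$ runs over complex subspaces of $H^1(\Sigma,S)$. By compactness, $\infty>W_1\ge W_2\ge0$. When $W_1\le1$, define $m_*(\Sigma)$ by \eqref{eqn_mass}.

If $\theta_-\le0$, then $W_1=0$ and $m_*=\sqrt{|\Sigma|/16\pi}$. On a round sphere with $\alpha=0$ and constant $\theta_\pm>0$, \eqref{eqn_weitz} gives $W_1=W_2=\theta_+\theta_-/4K$, so that $m_*=m_H$ when the latter is nonnegative.

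\begin{remark}
If $\Sigma$ bounds a compact spacelike hypersurface and the dominant energy condition holds, the positivity argument of \cite{DM} gives $A\ge B$, so $m_*$ is defined. In the Minkowski spacetime the constant spinors give a two-dimensional space on which $A=B$, so $m_*$ vanishes on all such spheres. We do not use these facts.
\end{remark}

\vspace{2mm}
\paragraph{\emph{Comparison with the Hawking mass}}
B\"ar's theorem \cite{Ba} states that the Dirac eigenvalues $\Lambda$ of any metric on $S^2$ satisfy $\Lambda^2\cdot\text{Area}\ge4\pi$, with equality only for constant curvature.

\begin{proposition}\label{prop_bar}
Suppose that $\dv\alpha=0$ and $\theta_\pm\le2f$ for a smooth function $f$. Then
\[
W_1\le\frac1{4\pi}\int_\Sigma f^2dA .
\]
In particular, a time flat sphere satisfies $W_1\le\frac1{16\pi}\int_\Sigma|\vec H|^2dA$, and equality implies that $|\vec H|^2\gamma$ has constant curvature.
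\end{proposition}

\begin{proof}
A divergence-free 1-form on a sphere is coexact, so $\alpha(\eb)=2i\,\eb(\phi)$ for a real function $\phi$. Let $\tilde\gamma=f^2\gamma$, with frame $e_a/f$, and let $\tilde D,\tilde T$ be its operators with $\alpha=0$. Its connection form satisfies $\tilde w(\eb)=w(\eb)-i\,\eb(\log f)$. Hence, for $\xi=e^{-i\phi}f^{1/2}\tilde\xi$,
\begin{equation}\label{eqn_conformal}
D\xi=e^{-i\phi}f^{3/2}\tilde D\tilde\xi,\qquad T\xi=e^{-i\phi}f^{3/2}\tilde T\tilde\xi+(\alpha+d\log f)(\e)\,\xi .
\end{equation}
It follows that
\[
A(\xi)\ge2\int|\tilde D\tilde\xi|^2d\tilde A,\qquad B(\xi)\le2\int|\tilde\xi|^2d\tilde A .
\]
Now apply B\"ar's theorem to $\tilde\gamma$, whose area is $\int f^2dA$. For a time flat sphere, use \eqref{eqn_tf} and take $f=|\vec H|/2$.
\end{proof}

\vspace{2mm}
\paragraph{\emph{Four-vectors as Hermitian forms}}
Let $\V\cong\mathbb C^2$ be the space of holomorphic sections of $S$ over $(S^2,\go)$. In a stereographic coordinate $z$, an element $\zeta=(\zeta_0,\zeta_1)$ has
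\[
|\zeta|^2=\frac{|\zeta_0+\zeta_1z|^2}{1+|z|^2},
\]
which is an affine function of $x$. So each four-vector $p$ defines a Hermitian form $p(\zeta)$ on $\V$, by the rule
\[
\mathbf p[F](\zeta)=\frac1{4\pi}\int_{S^2}F|\zeta|^2\dAo .
\]
In these coordinates its matrix has eigenvalues $\frac12(p^0\pm|\vec p\,|)$. Thus $p$ is future causal or zero exactly when the form is nonnegative, and in that case $|p|^2=4\det p$.

\section{Variation along a null hypersurface}\label{sec_variation}

Let $\Omega$ be asymptotically flat, with dominant data. Propagate the frame by $\partial_te_a=-\chi(e_a)$, which keeps it orthonormal. A section of $S$ over $\Omega$ is \emph{transported} if $\partial_t\xi=\frac12\kappa\xi$ in such a frame. Then $|\xi|^2/\lambda$ is constant along generators. Put
\[
\sigma=\tfrac12\chi(\e,\e),\qquad \eta=\frac{2D\xi}{\theta_+},
\]
so that $|\mathring\chi|^2=2|\sigma|^2$. The next formula is the Ludvigsen--Vickers identity \cite{LV} in our notation. We prove it for completeness.

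\begin{proposition}\label{prop_variation}
For transported $\xi$, the forms $A$ and $B$ of $\Sigma_t$ satisfy $\frac d{dt}(A-B)=I_t(\xi)$, where
\[
I_t(\xi)=\int_{\Sigma_t}\left(2|T\xi-\sigma\eta|^2+G_+|\eta|^2-2\re\big(G_0(\eb)\xi\bar\eta\big)+G_-|\xi|^2\right)dA\ \ge0 .
\]
\end{proposition}

\begin{proof}
We have $\partial_t\eb=-\frac12\theta_+\eb-\bar\sigma\e$. The appendix shows that
\begin{equation}\label{eqn_w}
(\partial_tw)(\eb)=i\,(\dv\chi-d\theta_+)(\eb).
\end{equation}
Differentiate $D\xi=\eb(\xi)+\frac12(iw+\alpha)(\eb)\xi$ and use \eqref{eqn_G0}. The terms $\dv\chi-d\theta_+$ and $d\kappa$ cancel, leaving
\begin{equation}\label{eqn_dD}
\partial_tD\xi=\tfrac12(\kappa-\theta_+)D\xi-\bar\sigma T\xi-\tfrac12(\theta_+\alpha+G_0)(\eb)\,\xi .
\end{equation}
With \eqref{eqn_G+} and $\partial_tdA=\theta_+dA$, this gives
\begin{align*}
\frac{dA(\xi)}{dt}=\int\Big(&2|D\xi|^2-4\re\big(\alpha(\eb)\xi\overline{D\xi}\big)-4\re(\bar\sigma\bar\eta\,T\xi)\\
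&+(2|\sigma|^2+G_+)|\eta|^2-2\re\big(G_0(\eb)\xi\bar\eta\big)\Big)dA .
\end{align*}
By \eqref{eqn_G-} and then \eqref{eqn_weitz},
\begin{align*}
\frac{dB(\xi)}{dt}&=\int\left(2K+2\dv\alpha-2|\alpha|^2-G_-\right)|\xi|^2dA\\
&=\int\left(2|D\xi|^2-4\re\big(\alpha(\eb)\xi\overline{D\xi}\big)-2|T\xi|^2-G_-|\xi|^2\right)dA .
\end{align*}
Subtracting gives the formula. The last three terms of $I_t$ have nonnegative sum by dominance.
\end{proof}

\begin{proposition}\label{prop_spinor}
There is an injective linear map $\zeta\mapsto\xi_\zeta$ from $\V$ to $H^1(\Sigma,S)$ such that, on $\Sigma$,
\[
B(\xi_\zeta)=16\pi\,b(\zeta),\qquad A(\xi_\zeta)+\int_{t_0}^\infty I_t(\xi_\zeta)\,dt\le16\pi\,(P+b)(\zeta).
\]
In the integral, $\xi_\zeta$ is transported along $\Omega$.
\end{proposition}

\begin{proof}
Let $R$ be large and $\ep=1/R$. After rescaling lengths by $\ep$, the sphere $\Sigma_R$ has, up to $o(\ep)$,
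\[
\gamma=\go+\ep C,\qquad \alpha=-\tfrac\ep2\dv C,\qquad \theta_+=2,\qquad \theta_-=2-4\ep\m,\qquad dA=\dAo .
\]
Identify its frames with those of $\go$ by the positive square root of $\go^{-1}\gamma$. Then $\zeta\in\V$ becomes a section over $\Sigma_R$.

Let $D_0,T_0$ be the operators of the unit sphere. Apply \eqref{eqn_w} with $\chi=C/2$ and use $T_0\zeta=0$ to get
\[
D\zeta=D_0\zeta-\tfrac\ep2(\dv C)(\eb)\,\zeta+o(\ep).
\]
Since $\zeta\overline{D_0\zeta}=\e(|\zeta|^2)$, the term of order $\ep$ in $A(\zeta)$ is
\[
-2\ep\int\langle\dv C,d|\zeta|^2\rangle\,\dAo=2\ep\int\langle C,\nabla^2|\zeta|^2\rangle\,\dAo .
\]
This vanishes, because $C$ is trace-free and the Hessian of an affine function of $x$ is pure trace. Also $\int|D_0\zeta|^2=\int|\zeta|^2$ by \eqref{eqn_weitz}. Undoing the rescaling, on $\Sigma_R$ we have
\begin{equation}\label{eqn_asymp}
A(\zeta)=2R\int|\zeta|^2\dAo+o(1),\qquad A(\zeta)-B(\zeta)=16\pi P(\zeta)+o(1).
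\end{equation}

Transport $\zeta$ from $\Sigma_R$ back to a section $\xi^R_\zeta$ over $\Sigma$. Then $|\xi^R_\zeta|^2=\lambda|\zeta|^2$, so $B(\xi_\zeta^R)=16\pi b(\zeta)$ by \eqref{eqn_b}. Proposition \ref{prop_variation} gives
\[
A(\xi^R_\zeta)+\int_{t_0}^RI_t(\xi_\zeta^R)\,dt=16\pi(P+b)(\zeta)+o(1).
\]
So the linear maps $\zeta\mapsto\xi^R_\zeta$ are bounded in $H^1$. Take a subsequence converging weakly in $H^1$ and strongly in $L^2$. The limit still satisfies $|\xi_\zeta|^2=\lambda|\zeta|^2$, so it is injective and has the stated value of $B$. The inequality follows because $A$ and each $\int_{t_0}^{t_1}I_t\,dt$ are continuous nonnegative forms on $H^1$, hence weakly lower semicontinuous.
\end{proof}

\section{Removing the inward expansion}\label{sec_shell}

This section proves the following form of Penrose's null shell inequality. No sign is imposed on $\theta_-$.

\begin{proposition}\label{prop_shell}
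For dominant, asymptotically flat data, $P+b$ is future timelike and $|P+b|\ge\sqrt{|\Sigma|/16\pi}$.
\end{proposition}

We shall make $\Sigma$ trapped, glue the data to a nearly Schwarzschild model, and tilt the result into a spacelike hypersurface to which Theorem \ref{thm_penrose} applies. We first collect the tools.

\vspace{2mm}
\paragraph{\emph{An exact deformation}}
Suppose we increase $\kappa$ by a function $\kappa_1(t)$ of $t$ alone and decrease $\theta_-$ by a function $\delta$. By \eqref{eqn_G+}--\eqref{eqn_G-}, the triple $\G$ changes by
\begin{equation}\label{eqn_exact}
\big(\kappa_1\theta_+,\ \ 0,\ \ \partial_t\delta+(\kappa+\kappa_1+\theta_+)\delta-\kappa_1\theta_-\big).
\end{equation}

\vspace{2mm}
\paragraph{\emph{Linearized data}}
The Minkowski light cone has data $\D_0=(r^2\go,0,0,2/r)$. We write a perturbation as $\dot\D=(r^2h,\dot\kappa,\dot\alpha,\dot\theta)$, with $h$ trace-free. Linearizing \eqref{eqn_G+}--\eqref{eqn_G-} gives
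\begin{equation}\label{eqn_linear}
\begin{split}
\dot G_+&=2\dot\kappa/r,\\
\dot G_0&=-r^{-2}\partial_r(r^2\dot\alpha)-d\dot\kappa+\tfrac12\dv\partial_rh,\\
\dot G_-&=r^{-2}\big({-\partial_r(r^2\dot\theta)}-2r\dot\kappa+\dv\dv h+2\dv\dot\alpha\big),
\end{split}
\end{equation}
where the angular operators are those of $\go$. These expressions vanish for
\[
\dot\D(C,\m)=\Big(rC,\ 0,\ -\frac{\dv C}{2r},\ -\frac{4\m}{r^2}\Big).
\]

\vspace{2mm}
\paragraph{\emph{The model}}
Let $q$ be future timelike and $m=|q|$. Let $u$ and $\rho$ be retarded time and radius in the rest frame of $q$ in $\mathbb R^{3,1}$. On the light cone $\{r(1,x)\}=\{u=0\}$ we have $\rho=\omega r$, where $\omega=(q^0-\vec q\cdot x)/m$. Put $\m_q=m\,\omega^{-3}$. An elementary integration gives $\mathbf p[\m_q]=q$.

For small $\ep,\tau>0$ and $\rho$ bounded away from zero, let
\[
g_\ep=-e^{2\varphi}F\,du^2-2e^{\varphi}du\,d\rho+\rho^2g_{S^2},\qquad F=1-\frac{2\ep}{\rho}\Big(m-\frac\tau{\rho^2}\Big),\quad \varphi=-\frac{\ep\tau}{\rho^3}.
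\]
This metric is static and spherically symmetric, and its static slices have ADM mass $\ep m$. In a static orthonormal frame with $E_1$ radial, $G$ is diagonal and
\begin{equation}\label{eqn_modelG}
G(E_0,E_0)=4\ep\tau\rho^{-5},\qquad G(E_1,E_1)=(6F-4)\,\ep\tau\rho^{-5}.
\end{equation}
As $F$ is close to $1$, we get $G(n,Z)>0$ whenever $n$ and $Z$ are nonzero future causal vectors and $n$ is radial.

Given a function $f$ on $S^2$, let $\Omega_\ep$ be the outgoing null hypersurface of $g_\ep$ through the sphere $x\mapsto3(1,x)+\ep(0,fx+\nabla f)$. Label its generators by $x$, and foliate it by the function $r$ for which $dA=r^2\dAo$. In the appendix we show that its data, on compact intervals of $r>0$, are
\begin{equation}\label{eqn_model}
\D_{\rm out}=\D_0+\ep\big(\dot\D(C',\m')+\tau\dot\D_1\big)+O(\ep^2).
\end{equation}
Here $\dot\G(\dot\D_1)$ is strictly dominant, and
\begin{equation}\label{eqn_aspect}
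\m'+\tfrac12\dv\dv C'=\m_q+\tfrac14\Delta(\Delta+2)f .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop_shell}]
It suffices to prove that
\begin{equation}\label{eqn_goal}
|q|\ge\sqrt{|\Sigma|/16\pi}
\end{equation}
whenever $q$ and $q-(P+b)$ are both future timelike. Indeed, take $q=P+b+(s,0,0,0)$ and decrease $s$ from a large value to $0$. The bound \eqref{eqn_goal} prevents $q$ from approaching the light cone, and it passes to the limit.

\vspace{2mm}
\paragraph{\emph{Step 1: making $\Sigma$ trapped}}
Let $\delta=\theta_-+c$ on $\Sigma$, for a small constant $c>0$. Extend $\delta$ so that $\lambda\delta\,dA$ is independent of $t$, and replace $\theta_-$ by $\theta_--\delta$. By \eqref{eqn_exact}, $\G$ is unchanged. The data remain asymptotically flat, with $\m$ increased by $\lambda\delta\,dA/(4\,\dAo)$. The new energy-momentum is therefore $P+b+O(c)$. Changing notation, we may assume that $\theta_-<0$ on $\Sigma$ and that $q-P$ is future timelike.

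\vspace{2mm}
\paragraph{\emph{Step 2: linear interpolation}}
The function $\psi=\m_{q-P}$ is positive and has $\mathbf p[\psi]=q-P$. The operator $\Delta(\Delta+2)$ maps onto the smooth functions annihilated by $\mathbf p$, and $\mathbf p[\dv\dv C]=0$. So by \eqref{eqn_aspect} we can choose $f$ such that
\begin{equation}\label{eqn_match}
\m'-\m+\tfrac12\dv\dv(C'-C)=\psi .
\end{equation}

Let $j(r)$ be smooth and supported in $(2,3)$, with integral $1$, and set $y=2j(r)(C'-C)$. Let $\dot\kappa(r)\ge0$ be smooth, positive exactly on $(1,4)$, and nondecreasing on $[1,2]$. Take it so small that
\[
\Psi=\Big(4\psi-\int2r\dot\kappa\,dr\Big)\Big/\int\dot\kappa\,dr
\]
is a positive function on $S^2$. Define the other components of $\dot\D$ by
\[
rh=C+\frac r2\,y+\frac12\int_1^ry\,ds,\qquad \dot\alpha=\frac12\dv(y-h),
\]
\[
r^2\dot\theta=-4\m+\int_1^r\big(\dv\dv y-(2s+\Psi)\dot\kappa\big)ds .
\]
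Then $\dot\D=\dot\D(C,\m)$ for $r\le1$. By \eqref{eqn_match}, $\dot\D=\dot\D(C',\m')$ for $r\ge4$. Using $\partial_r(r^2y)=2r\,\partial_r(rh)$ in \eqref{eqn_linear}, we find
\[
\dot\G(\dot\D)=\big(2\dot\kappa/r,\ 0,\ \dot\kappa\Psi/r^2\big).
\]
This is dominant everywhere and strictly dominant for $1<r<4$.

\vspace{2mm}
\paragraph{\emph{Step 3: gluing}}
Rescale the given data by the length factor $\ep$. Call the result $\D_{\rm in}$, and write $r$ for the rescaled parameter along all of $\Omega$. By Definition \ref{def_af},
\[
\D_{\rm in}=\D_0+\ep\dot\D(C,\m)+o(\ep)\quad\text{in }C^2([1,4]\times S^2).
\]
Choose cutoff functions with $\beta_1=1$ for $r\le\frac32$, $\beta_1=0$ for $r\ge2$, $\beta_2=0$ for $r\le3$, and $\beta_2=1$ for $r\ge\frac72$. Define
\[
\D=\D_0+\ep\dot\D+\beta_1\big(\D_{\rm in}-\D_0-\ep\dot\D(C,\m)\big)+\beta_2\big(\D_{\rm out}-\D_0-\ep\dot\D(C',\m')\big)
\]
for $r\ge1$, and $\D=\D_{\rm in}$ for $r\le1$. These data are smooth, have $\theta_+>0$, and equal $\D_{\rm out}$ for $r\ge4$. Fix $\tau$ small, and then take $\ep$ small. We check dominance in three regions.

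\begin{itemize}
\item On $[\frac32,\frac72]$ we have $\ep^{-1}\G(\D)=\dot\G(\dot\D)+O(\tau)+o(1)$, which is strictly dominant.
\item On any fixed compact interval in $[\frac72,\infty)$ we have $\ep^{-1}\G(\D)=\dot\G(\dot\D)+\tau\dot\G(\dot\D_1)+O(\ep)$, which is strictly dominant.
\item On $[1,\frac32]$, $\D$ comes from $\D_{\rm in}$ by the deformation \eqref{eqn_exact}, with $\kappa_1=\ep\dot\kappa$ and $\delta=\ep r^{-2}\int_1^r(2s+\Psi)\dot\kappa\,ds$. Since $\dot\kappa$ is nondecreasing here, $\delta=O(\ep\dot\kappa)$. So $G_0$ is unchanged, while $G_+$ and $G_-$ increase by $\ep\dot\kappa\,(2/r+o(1))$ and $\ep\dot\kappa\,(\Psi/r^2+o(1))$.
\end{itemize}
Thus $\D$ is dominant, and strictly so for $r>1$.

To obtain strictness on the compact part $r\le1$, apply \eqref{eqn_exact} once more. Take $\kappa_1=c'$ and $\delta=c'e^{\ell(r-\ep t_0)}$ for $r\le\frac54$, and cut both off on $[\frac54,\frac32]$. For $\ell$ large, $G_+$ and $G_-$ strictly increase on $r\le\frac54$. For $c'>0$ small, strictness persists on $[\frac54,\frac32]$. We still have $\theta_-<0$ on $\Sigma$, and $\gamma$ has not changed.

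\vspace{2mm}
\paragraph{\emph{Step 4: an ambient metric}}
Near $s=0$, the Lorentzian metric
\[
-4\,ds\,dr+\gamma+s\big(4\kappa\,dr^2-8\,\alpha\,dr-\theta_-\gamma\big)
\]
induces $\D$ on $\Omega=\{s=0\}$, with $L=\partial_r$ and $\Lb=\partial_s$. For $r\ge4$, write $g_\ep$ in the coordinates obtained by following $\Lb$-geodesics from $\Omega_\ep$, with affine parameter $s$. The two metrics agree at $s=0$ and induce the same data. Once the metric at $s=0$ is fixed, the data are affine functions of its first $s$-derivatives. We can therefore interpolate by a cutoff on $4\le r\le5$.

This gives a Lorentzian metric near $\Omega$ that induces $\D$ and coincides with the model for $r\ge5$. By \eqref{eqn_G+}--\eqref{eqn_G-}, its Einstein tensor satisfies $G(L,Z)>0$ for all future causal $Z\neq0$.

\vspace{2mm}
\paragraph{\emph{Step 5: tilting}}
Fix $\rho_1>2$ so large that $r>6$ on the part $\rho\ge\rho_1-1$ of the Minkowski light cone. In the model, consider the fixed compact region
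\[
\mathcal K=\{\rho_1-1\le\rho\le\rho_1+2,\ |u|\le1\}.
\]
On $\mathcal K$, solve $\langle\nabla U,\nabla U\rangle=0$ by characteristics from the cylinder $\rho=\rho_1$, so that $U=u+O(\ep)$ smoothly and $\{U=0\}=\Omega_\ep$. Extend the label $x$ off $\Omega_\ep$ so that it is constant along $\nabla U$. We can arrange that $x=x_0+O(\ep)$, where $x_0$ is a fixed function of the angular coordinates of the model. Following characteristics backwards extends $U$ and $x$ to a neighborhood of the rest of $\Omega$. Extend $\rho$ from $\{\rho\ge\rho_1\}$ to that neighborhood so that $L\rho>0$.

For a small function $p(\rho)>0$ with $p'>0$, let
\[
M=\{\Phi=0,\ r\ge\ep t_0\},\qquad \Phi=U+p(\rho).
\]
Since $\langle\nabla U,\nabla\rho\rangle<0$, the quantity
\[
\langle\nabla\Phi,\nabla\Phi\rangle=2p'\langle\nabla U,\nabla\rho\rangle+p'^2\langle\nabla\rho,\nabla\rho\rangle
\]
is negative when $p'$ is small, so $M$ is spacelike. When $p$ and $p'$ are small, $M$ is close to $\Omega$ and its future normal $n=-\nabla\Phi$ is close to a positive multiple of $L$. Strict dominance then gives $G(n,Z)>0$ for future causal $Z\ne0$, which implies $\mu>|J|$ on $M$.

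On $\mathcal K$, the tensor $\ep^{-1}G$ converges uniformly as $\ep\to0$, and its limit is strictly dominant in the radial null direction by \eqref{eqn_modelG}. So there is a constant $p_0>0$, independent of small $\ep$, such that these conclusions hold on $\mathcal K$ whenever $p\le3p_0$ and $0<p'\le p_0$. We now define $M$ in four pieces.

\begin{itemize}
\item For $\rho\le\rho_1$, take $p=c''e^\rho$, where $c''>0$ is chosen last and is as small as we like.
\item On $[\rho_1,\rho_1+1]$, let $p'$ increase to $p_0$.
\item On $[\rho_1+1,\rho_1+2]$, keep $p'=p_0$ and use a cutoff to change $U$ into $u$ and $x$ into $x_0$. This is an $O(\ep)$ perturbation in $C^1$, so it preserves the strict inequalities above.
\item For $\rho\ge\rho_1+2$, let $M=\{u+p(\rho)=0\}$, where $0<p'\le e^{-\varphi}/F$ and equality holds for $\rho\ge\rho_1+3$. This piece is spacelike and spherically symmetric, so $\mu\ge|J|$ by \eqref{eqn_modelG}. It ends in a static slice.
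\end{itemize}

The result is a complete initial data set on $[0,\infty)\times S^2$ with $\mu\ge|J|$ and ADM mass $\ep m$. It satisfies the decay and integrability hypotheses of Theorem \ref{thm_penrose}. As $c''\to0$ its boundary converges smoothly to $\Sigma$, where $\theta_-<0$. So for small $c''$ the boundary has $H-\tr_{\partial M}k<0$. Replacing $k$ by $-k$, we may apply Theorem \ref{thm_penrose}.

\vspace{2mm}
\paragraph{\emph{Step 6: the enclosing area}}
Regard the rescaled area form of $\Sigma$ as a 2-form $\Theta$ on $S^2$. It has size $O(\ep^2)$ and integral $\ep^2|\Sigma|$. Its pullback $x^*\Theta$ to $M$ is closed.

For $\rho\le\rho_1+1$ we have $\langle\nabla U,\nabla x^A\rangle=0$. So the inverse metric of $M$, applied to $dx^A$ and $dx^B$, equals
\[
\langle\nabla x^A,\nabla x^B\rangle-\frac{p'^2\langle\nabla\rho,\nabla x^A\rangle\langle\nabla\rho,\nabla x^B\rangle}{\langle\nabla\Phi,\nabla\Phi\rangle}=\langle\nabla x^A,\nabla x^B\rangle+O(p').
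\]
On $\Omega$ the first term is $\gamma^{AB}$, and $dA_\gamma\ge\Theta$ because $\theta_+>0$. Hence $|x^*\Theta|\le1+o(1)$ on $\rho\le\rho_1$ as $c''\to0$.

On $\rho\ge\rho_1$, $|dx|$ is bounded independently of $\ep$ and $c''$. This follows from the same formula up to $\rho_1+1$, and from the uniform nondegeneracy of the induced metric beyond. So $|x^*\Theta|=O(\ep^2)<1$ there.

By Stokes' theorem, every surface enclosing $\partial M$ has area at least $(1-o(1))\,\ep^2|\Sigma|$. Theorem \ref{thm_penrose} now gives
\[
\ep m\ge(1-o(1))\,\ep\sqrt{|\Sigma|/16\pi}.
\]
Letting $c''\to0$ proves \eqref{eqn_goal}.
\end{proof}

\section{Time flat surfaces}\label{sec_proofs}

\begin{proof}[Proof of Theorem \ref{thm_spectral}]
(1) By Proposition \ref{prop_shell}, $Q=P+b$ is a positive definite form on $\V$. Let $b_1\ge b_2$ be the eigenvalues of $b$ relative to $Q$. We claim that $b_j\le W_j$.

This is clear if $b_j\le0$. Otherwise $b\ge b_jQ$ on a $j$-dimensional subspace of $\V$. On that subspace Proposition \ref{prop_spinor} gives
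\[
B(\xi_\zeta)\ge16\pi b_j\,Q(\zeta)\ge b_jA(\xi_\zeta).
\]
Since $\zeta\mapsto\xi_\zeta$ is injective, $W_j\ge b_j$.

The eigenvalues of $P=Q-b$ relative to $Q$ are $1-b_j\ge1-W_j\ge0$. So $P$ is future causal or zero. Taking determinants,
\begin{equation}\label{eqn_chain}
m_B^2=(1-b_1)(1-b_2)\,|Q|^2\ge(1-W_1)(1-W_2)\,\frac{|\Sigma|}{16\pi}.
\end{equation}

(2) Put $W=\frac1{16\pi}\int_\Sigma|\vec H|^2dA$. The hypothesis $m_H\ge0$ says that $W\le1$. Proposition \ref{prop_bar} gives $W_2\le W_1\le W$, and so
\[
m_*(\Sigma)\ge(1-W)\sqrt{|\Sigma|/16\pi}=m_H(\Sigma).
\]

(3) Rescale $\Sigma_r$ as in the proof of Proposition \ref{prop_spinor}, with $\ep=1/r$. As bounded forms on $H^1$, both $A$ and $B$ have expansions to first order in $\ep$. At $\ep=0$, \eqref{eqn_weitz} gives $A-B=2\int|T_0\xi|^2$. So the top eigenvalue is $1$, it is isolated, and its eigenspace is $\V$.

By first-order perturbation theory and \eqref{eqn_asymp}, the numbers $r(1-W_j)$ converge to the eigenvalues of $16\pi P(\zeta)$ relative to $2\int|\zeta|^2\dAo$. These are $2(P^0\mp|\vec P|)$, which are positive. Since $\sqrt{|\Sigma_r|/16\pi}\sim r/2$, we conclude that $m_*(\Sigma_r)\to|P|$.
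\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The inequality follows from parts (1) and (2) above. Suppose that $m_B=m_H(\Sigma)>0$, so that $0<W<1$. Equality in \eqref{eqn_chain} and in part (2) forces $b_j=W_j=W$ for $j=1,2$. Hence $b=WQ$, and for every $\zeta$,
\[
16\pi W\,Q(\zeta)=B(\xi_\zeta)\le WA(\xi_\zeta)\le W\Big(16\pi Q(\zeta)-\int_{t_0}^\infty I_t(\xi_\zeta)\,dt\Big).
\]
So each $\xi_\zeta$ is an eigensection for $W_1$, and in particular is smooth. Moreover $I_t(\xi_\zeta)=0$ for all $t$, so that
\begin{equation}\label{eqn_twistor}
T\xi_\zeta=\sigma\eta_\zeta\quad\text{on }\Omega .
\end{equation}
This equation is invariant under rescalings of $L$.

\vspace{2mm}
\paragraph{\emph{The surface}}
On $\Sigma$ use the gauge \eqref{eqn_tf}, and let $f=|\vec H|/2$. By Proposition \ref{prop_bar}, $f^2\gamma$ has constant curvature. By \eqref{eqn_conformal} and \eqref{eqn_weitz}, the eigensections are exactly the sections $e^{-i\phi}f^{1/2}\tilde\xi$ with $\tilde T\tilde\xi=0$. They form a two-dimensional space, which must be the image of $\V$.

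At any point, one holomorphic section is nonzero and another has a simple zero. So the pairs $(\xi_\zeta,\eta_\zeta)$ span $\mathbb C^2$ at each point of $\Sigma$. By \eqref{eqn_conformal}, equation \eqref{eqn_twistor} reads
\[
(\alpha+d\log f)(\e)\,\xi_\zeta=\sigma\eta_\zeta .
\]
Therefore $\sigma=0$ and $\alpha=-d\log f$ on $\Sigma$. As $\dv\alpha=0$, the function $f$ is constant. Thus $\alpha=0$ and $\gamma$ is round.

\vspace{2mm}
\paragraph{\emph{The null hypersurface}}
By \eqref{eqn_dD} and \eqref{eqn_twistor}, the pair $(\xi_\zeta,\eta_\zeta)$ solves a linear ordinary differential equation along each generator. So these pairs span $\mathbb C^2$ at every point of $\Omega$. The vanishing of $I_t$ then gives $\G=0$.

Computing as in \eqref{eqn_dD}, and using \eqref{eqn_G+} and \eqref{eqn_twistor}, we find
\[
\partial_t\eta\equiv-\tfrac12\kappa\eta,\qquad \partial_tT\xi\equiv\tfrac12(\kappa-\theta_+)T\xi-\sigma D\xi,
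\]
modulo multiples of $\xi$ whose coefficients do not depend on $\zeta$. Differentiate \eqref{eqn_twistor} and compare the coefficients of $\eta$. This gives $\partial_t\sigma=(\kappa-\theta_+)\sigma$, so $\sigma=0$ on $\Omega$.

Finally, foliate $\Omega$ by the affine parameter $r$ that equals the area radius on $\Sigma$ and has $\theta_+=2/r$ there. Equations \eqref{eqn_G+}--\eqref{eqn_G-} integrate to
\[
\gamma=r^2g_{S^2},\qquad \alpha=0,\qquad \theta_-=\frac2r-\frac{4m_H(\Sigma)}{r^2}.
\]
These are the data of the Schwarzschild light cone.
\end{proof}

\begin{example}\label{ex_cone}
Consider a cut $\{r=R(x)\}$ of an outgoing light cone in the Schwarzschild spacetime of mass $m>0$. It has $\langle\vec H,\vec H\rangle=4K-8m/R^3$, so
\[
m_H=m\Big(\frac1{4\pi}\int R^2\dAo\Big)^{1/2}\Big(\frac1{4\pi}\int R^{-1}\dAo\Big).
\]
By H\"older's inequality this exceeds $m=m_B$ unless $R$ is constant. The cuts with constant $R>2m$ are time flat and give equality in Theorem \ref{thm_main}. All other cuts violate the inequality, so none of them is time flat.
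\end{example}

\section{Discussion: flows and initial data}\label{sec_discussion}

The program of \cite{BJ} required a flow that exists forever and becomes round at infinity. Theorem \ref{thm_main} replaces the second requirement, and part of the first, by a condition on a single leaf.

\begin{corollary}
Let $\{\Sigma_s\}_{0\le s\le s_1}$ be a uniformly area expanding flow of time flat spheres with outward-spacelike velocity, in a spacetime obeying the dominant energy condition. Suppose that $m_H(\Sigma_0)\ge0$ and that the outgoing null hypersurface of $\Sigma_{s_1}$ is asymptotically flat. Then $m_H(\Sigma_0)\le m_B$.
\end{corollary}

\begin{proof}
The monotonicity formula of \cite{BJ} gives $m_H(\Sigma_0)\le m_H(\Sigma_{s_1})$. Now apply Theorem \ref{thm_main}.
\end{proof}

In a spacetime where the Bondi mass does not exceed the ADM mass, our bounds hold for the ADM mass as well.

They do not contain the theorem of Huisken and Ilmanen, however. An outer-minimizing surface may have an outgoing null hypersurface with caustics, and our argument does not cover that case. It uses the linearity of \eqref{eqn_G-} in $\theta_-$, for which we know no counterpart on a spacelike hypersurface. We leave the following open.

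\begin{question}
Let $(M,g,k)$ be an asymptotically flat initial data set obeying the dominant energy condition, whose boundary is an outer-minimizing time flat sphere $\Sigma$. Is $m_{ADM}\ge m_H(\Sigma)$? Without the time flat condition, is $m_{ADM}\ge m_*(\Sigma)$ whenever $m_*(\Sigma)$ is defined?
\end{question}

\section*{Appendix: Geometric computations}

\begin{proof}[Proof of \eqref{eqn_weitz}]
For a unitary connection $\nabla'=d+i\varpi$, Stokes' theorem applied to $\operatorname{Im}(\bar\xi\,\nabla'\xi)$ gives
\[
\int\big(|\nabla'_{\eb}\xi|^2-|\nabla'_{\e}\xi|^2\big)dA=-2\int|\xi|^2d\varpi .
\]
Take $\varpi=\frac12(w+a)$, where $a(e_1)=\alpha(e_2)$ and $a(e_2)=-\alpha(e_1)$. Then $\nabla'_{\e}\xi=T\xi$ and $\nabla'_{\eb}\xi=D\xi-\alpha(\eb)\xi$. Since $dw=-K\,dA$ and $da=-\dv\alpha\,dA$, the identity follows.
\end{proof}

\begin{proof}[Proof of \eqref{eqn_w}]
When $\partial_t\gamma=2\chi$, the Levi-Civita connection varies by
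\[
\langle(\partial_t\nabla)_XY,Z\rangle=(\nabla_X\chi)(Y,Z)+(\nabla_Y\chi)(X,Z)-(\nabla_Z\chi)(X,Y).
\]
Differentiating $w(X)=\gamma(\nabla_Xe_1,e_2)$, with $\partial_te_a=-\chi(e_a)$, gives
\[
(\partial_tw)(X)=(\nabla_{e_1}\chi)(X,e_2)-(\nabla_{e_2}\chi)(X,e_1).
\]
With $c=\dv\chi-d\tr\chi$, the right side equals $c(e_2)$ for $X=e_1$ and $-c(e_1)$ for $X=e_2$. Hence $(\partial_tw)(\eb)=i\,c(\eb)$.
\end{proof}

\begin{proof}[Proof of \eqref{eqn_model} and \eqref{eqn_aspect}]
The data depend smoothly on the three perturbations $\ep f$, $\ep m$ and $\ep\tau$. So the first-order term is a sum of three contributions, which we compute separately. Each has $\tr h=0$, by the choice of $r$.

For $f$ alone, the hypersurface is
\[
X=r'(1,x)+\ep(0,fx+\nabla f)\subset\mathbb R^{3,1}.
\]
Its metric is $r'^2\go+2\ep r'(\nabla^2f+f\go)+O(\ep^2)$. Working to first order, put $v=f+\frac12\Delta f$. Then $r=r'+\ep v$, $L=(1,x)$, $\kappa=0$ and $\gamma=r^2\go+\ep rC'$, where
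\[
C'=2\nabla^2f-(\Delta f)\go,\qquad \dv C'=2\,dv .
\]
On a cut $r=\text{const}$, the vector $\partial_AL=(0,\partial_Ax)$ equals $\ep r^{-1}(\partial_Av)L$ plus a tangent vector. Thus $\alpha=-\ep\,dv/r$. The time component of
\[
\Delta_\gamma X=\vec H=\tfrac12(\theta_+\Lb-\theta_-L)
\]
gives $\theta_--\theta_+=2\ep\Delta v/r^2$. So this contribution is $\dot\D(C',-\frac14\dv\dv C')$, and $\dv\dv C'=\Delta(\Delta+2)f$.

For $m$ alone, the hypersurface is a Schwarzschild light cone with cuts $\rho=\omega r$. The Schwarzschild metric differs from the flat one by $(2\ep m/\rho)\,du^2$, which does not affect $\gamma$, $\kappa$ or $\alpha$ on $\{u=0\}$. Moreover $\theta_+\theta_-=4/r^2-8\ep m/\rho^3$. So this contribution is $\dot\D(0,\m_q)$. Adding the two gives $\m'=\m_q-\frac14\dv\dv C'$, which proves \eqref{eqn_aspect}.

The third contribution defines $\tau\dot\D_1$. The first two have $\dot\G=0$, so $\tau\dot\G(\dot\D_1)$ is the limit of $\ep^{-1}G(L,\cdot)$. It is strictly dominant by \eqref{eqn_modelG}.
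\end{proof}

\end{document}
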